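# Sharp algebraic breakdown times of the Van Vleck propagator for chaotic maps with sticky orbits

Claude

*Autonomous unpublished manuscript*

In a Comment [1] on Silvestrov and Beenakker [2], Tomsovic and Heller argued that the semiclassical sum over trajectories of a chaotic system stays accurate up to an inverse power of $\hbar$, with the power fixed by phase-space areas. Their case rests on geometric estimates and numerical tests. We prove such laws for kicked maps with a convex kick potential, a class that includes chaotic maps with marginally stable ("sticky") orbits. We establish two points: 1) for every such map, the uncorrected Van Vleck sum is accurate in operator norm until a time $\hbar^{-1/3}$, up to a logarithmic factor; and 2) if the curvature of a periodic kick has its lowest-order zero, of order $m$, at a fixed point, the error is of exact order $\hbar t^{1+4/m}$ and the breakdown exponent is $m/(m+4)$. In particular, the exponent $1/3$ in the first point is optimal.

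Two time scales have to be kept apart. A wave packet stops following a single trajectory after a logtime, of order $\ln(1/\hbar)$ [3,4]. Our subject is the later time $\tau$ at which the coherent sum over all trajectories fails. On a compact phase space the number of terms in that sum grows exponentially, and so does the sum of their moduli. Term-by-term error bounds are therefore useless beyond logarithmic times.

The evidence collected in [1] concerns three systems. It indicates $\tau\sim\hbar^{-1/2}$ for the stadium, with a logarithm attributed to stickiness [5], $\hbar^{-1/3}$ for the kicked rotor [6], and $\hbar^{-1/2}$ to $\hbar^{-1}$ for the baker's map [7,8]. Tanner [9] argued that standard semiclassics fails in an $\hbar$-dependent neighborhood of marginal orbits.

The published long-time theorems known to us require uniform hyperbolicity. Trace formulas have been proved on logarithmic scales [10,11]. Schubert [12] reached $\hbar^{-1/2}$ for analytic Lagrangian states on surfaces of constant negative curvature. Faure and Tsujii [13] constructed a different quantization of Anosov maps that obeys Gutzwiller's formula at long times. We borrow from [13] the idea of treating the trajectory sum as classical transport of a function on phase space, and from [13,14] the use of a norm of negative order across unstable curves. These works rely on a uniform contraction rate, which sticky orbits destroy. We replace it by an energy estimate that uses only convexity. The resulting bounds cover all initial states and come with matching lower bounds.

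Let $W$ be a smooth real function such that $g=W''\ge0$, with $g$ and all its derivatives bounded. The quantum map on $L^2(\mathbb R)$ is
$$U=e^{iW(\hat q)/\hbar}\,e^{-i\hat p^2/2\hbar}.$$
Classically it is a free flight of unit duration followed by the kick $p\to p+W'(q)$.

Let the trajectory starting at $(y,\xi)$ reach $(x,p)$ at time $s$. Put $\Lambda=\partial x/\partial\xi$ and $u=\Lambda^{-1}\partial p/\partial \xi$. Thus $u$ is the slope of the evolved line $y=\text{const}$. In the first flight $u=1/s$. In every flight $\dot u=-u^2$ and $\dot\Lambda=u\Lambda$, and each kick adds $g(x)$ to $u$. For $1\le s\le t$ it follows that
$$1/t\le u\le 1+\sup g,\qquad \Lambda\ge s. \tag{1}$$
Exactly one trajectory therefore joins $y$ to $x$. Its action $S_s(x,y)$ satisfies $S_x=p$, $S_y=-\xi$, $S_{xx}=u$ and $S_{xy}=-1/\Lambda$. The Van Vleck propagator $V_s$ has the kernel
$$K_s(x,y)=(2\pi i\hbar\Lambda)^{-1/2}e^{iS_s(x,y)/\hbar}.$$
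Note that it contains no uniformization and no corrections in $\hbar$.

**Theorem 1.** *Let $t\ge2$ be an integer, and let $L>0$ satisfy*
$$|g^{(j)}|\le L^j\,(g+t^{-2}),\qquad j=1,\dots,4. \tag{2}$$
*There are $c,C>0$, depending only on $\sup g$, such that*
$$\|V_t-U^t\|\le C\hbar L^2t\qquad\text{whenever}\qquad \hbar L^2t\le c\,(\ln t)^{-4}.$$

**Theorem 2.** *Suppose that $W'(0)=0$ and $g(q)=\gamma q^m+O(q^{m+1})$, with $\gamma>0$ and $m\ge2$ even. There is $c>0$, depending on $W$, such that*
$$\|V_t-U^t\|\ge c\,\hbar t^{1+4/m}\qquad\text{whenever}\qquad t\ge2,\quad \hbar t^{1+4/m}\le c .$$

Every nonnegative $g$ obeys $g'^2\le2g\sup|g''|$, and $2\sqrt g\le t(g+t^{-2})$. Hence (2) always holds with $L=Ct$, where $C$ now depends on $W$. The error is then at most $C\hbar t^3$, which is point 1).

Now let $g$ be periodic, with zeros of finite order, the lowest order being $m$. Near a zero of order $m'\ge m$, placed at the origin, $|g^{(j)}|\le C|q|^{\max(m'-j,0)}$. Treating $|q|\ge t^{-2/m}$ and $|q|\le t^{-2/m}$ separately gives (2) with $L=Ct^{2/m}$. If the order $m$ occurs at a fixed point as in Theorem 2, we obtain
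$$c\,\hbar t^{1+4/m}\le\|V_t-U^t\|\le C\hbar t^{1+4/m} \tag{3}$$
throughout the range of Theorem 1. Let $\tau$ be the first time at which the error exceeds a small fixed tolerance. Then, as $\hbar\to0$,
$$c\,\big(\hbar\ln^4(1/\hbar)\big)^{-m/(m+4)}\le\tau\le C\,\hbar^{-m/(m+4)} . \tag{4}$$
This is point 2). The exponents are $1/3,\ 1/2,\ 3/5,\dots$, and they tend to $1$.

Examples are $g\propto\sin^m\pi q$ with mean value $1$ and $W'(0)=0$. They define smooth area-preserving maps of the torus. Since $\Lambda\ge\prod_{0<s<t}(1+g(q_s))$, the ergodic theorem gives a positive Lyapunov exponent almost everywhere. The case $m=2$ is the intermittent map of [15], which Liverani and Martens proved to be mixing [16].

The estimates control the exponentially large sums on the torus. Suppose that $W-\bar gq^2/2$ has period $1$ for a positive integer $\bar g$, and that $2\pi\hbar=1/N$ with $N$ even. Define
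$$\mathsf A=\begin{pmatrix}1&1\\ \bar g&1+\bar g\end{pmatrix},\qquad (T_{(a,b)}f)(x)=e^{ibx/\hbar}f(x-a),\quad (a,b)\in\mathbb Z^2 .$$
Shift a trajectory by an integer orbit of $\mathsf A$ running from $(a,b)$ to $(a',b')$. This preserves $\Lambda$ and changes the action by $b'x-by$ plus an element of $\frac12\mathbb Z$. Hence $V_tT_{\mathbf n}=T_{\mathsf A^t\mathbf n}V_t$, and the same holds for $U^t$.

Decompose $L^2(\mathbb R)$ into the $N$-dimensional joint eigenspaces of the $T_{\mathbf n}$, labeled by Bloch angles $\theta$ [17]. Both operators become families of $N\times N$ matrices between these spaces. The matrices are continuous in $\theta$, because both operators preserve the Schwartz space. Consequently
$$\|V_t-U^t\|=\max_\theta\|(V_t-U^t)_\theta\| . \tag{5}$$

At $\theta=0$, $U$ is the usual quantized torus map, and the basis states are the combs $\sum_a\delta(y-l/N-a)$. Take a smooth partition of unity $\sum_b\chi(\xi-b)=1$ in the initial momentum. Then $V_t$ sends the $l$th comb to $\sum_{\mathbf n}T_{\mathbf n}[\chi K_t(\cdot,l/N)]$, and Poisson summation gives the matrix elements
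$$\langle j|V_t|l\rangle=\frac1{\sqrt{iN}}\sum_{n=0}^{(\mathsf A^t)_{12}-1}\Lambda^{-1/2}e^{iS_t/\hbar}\Big|_{x=j/N+n,\ y=l/N}.$$
This is the standard sum over the exponentially many torus trajectories from $l/N$ to $j/N$. By (5), Theorem 1 holds for it, and for every other Bloch angle.

We prove Theorem 1 with three lemmas. Throughout, $1\le s\le t$, starting just before the first kick and including both sides of every kick. We regard $u$, $\Lambda$, $S$ and $y$ as functions of $(s,x,p)$, and set
$$X=\partial_x+u\,\partial_p,\qquad v=\partial_pu,\qquad R=\tfrac12Xv+\tfrac14v^2 .$$
The operator $X$ is the $x$ derivative at fixed $y$. Since $v=S_{xxy}/S_{xy}$, we have $X\Lambda^{-1/2}=\frac12v\Lambda^{-1/2}$ and $X^2\Lambda^{-1/2}=R\Lambda^{-1/2}$. The Hamilton–Jacobi and transport equations then give, in each flight,
$$\big(i\hbar\partial_s+\tfrac12\hbar^2\partial_x^2\big)K_s=\tfrac12\hbar^2RK_s . \tag{6}$$
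The kicks are reproduced exactly, and $V_1=U$.

**Lemma 1.** *With absolute constants, $|Xu|\le CLu$, $|v|\le CL$ and $|\partial_pv|\le CL^2t$. For $j=0,1$,*
$$|X^jR|\le CL^{j+2},\qquad|\partial_pX^jR|\le CL^{j+3}t .$$

*Proof.* A dot denotes $\partial_s+p\partial_x$. In a flight, any function $b$ satisfies
$$(Xb)^{\textstyle\cdot}=X\dot b-uXb,\qquad(\partial_pb)^{\textstyle\cdot}=\partial_p\dot b+u\partial_pb-Xb,\qquad\partial_pXb=(X+v)\partial_pb .$$
A kick carries $X$ and $\partial_p$ into themselves. Put $r_j=X^ju/u$, $v_j=X^jv$ and $z_j=\partial_pv_j$. For $j\ge1$ in the first case and $j\ge0$ in the others, these vanish initially. Write $\sum'$ for a sum with constant coefficients. Induction from $\dot u=-u^2$ gives
$$\dot r_j=-u\Big[(j+1)r_j+{\sum_{0<a<j}}'r_ar_{j-a}\Big],\qquad
\dot v_j=-u\Big[(j+1)v_j+r_{j+1}+{\sum_{0<a\le j}}'r_av_{j-a}\Big].$$
Kicks do not change $v_j$ or $z_j$. They replace $r_j$ by $(ur_j+g^{(j)})/(u+g)$. By (1) and (2), this has modulus at most $\max(|r_j|,L^j)+L^j/t$.

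Suppose $|r_a|\le CL^a$ for $a<j$. Then $|r_j|$ cannot increase in a flight once it exceeds a fixed multiple of $L^j$. Above that level, the $t$ kicks add at most $L^j$ in total. Thus $|r_j|\le CL^j$ for $j\le4$. The second equation gives $|v_j|\le CL^{j+1}$ for $j\le3$ in the same way.

It follows that $\partial_pX^au=(X+v)^av=O(L^{a+1})$ for $a\le3$. Differentiating the equation for $v_j$ now gives, for $j\le2$,
$$\dot z_j=-u\Big[jz_j+{\sum_{0<a\le j}}'r_az_{j-a}\Big]+O(L^{j+2}).$$
Hence $|z_0|\le CL^2t$. Using $1\le tu$, induction gives $|z_j|\le CL^{j+2}t$. The bounds on $R$ follow from its definition. ∎

Fix $f\in C_c^\infty$ with $\|f\|=1$, and define
$$\mu(s,x,p)=f(y)\,\Lambda^{1/2}e^{iS/\hbar},\qquad J\nu=(2\pi i\hbar)^{-1/2}\int\nu\,dp .$$
Since $|dp/dy|=1/\Lambda$ at fixed $x$, we have $V_sf=J\mu$. Duhamel's formula and (6) give
$$\|V_tf-U^tf\|\le\tfrac12\hbar t\,\mathcal R,\qquad \Psi\le1+\tfrac12\hbar t\,\mathcal R, \tag{7}$$
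where $\mathcal R=\sup_s\|J(R\mu)\|$ and $\Psi=\sup_s\|V_sf\|$. The task is to bound $\mathcal R$.

Introduce $Q=\partial_x-ip/\hbar$ and $D=\partial_s+p\partial_x-ip^2/2\hbar$. Differentiating $\mu$ along trajectories and along the curves $y=\text{const}$ gives
$$D\mu=\tfrac12u\mu,\qquad Q(b\mu)=-\partial_p(ub\mu)+\tfrac12vb\mu+(Xb)\mu \tag{8}$$
for any smooth $b$.

Put $\beta=\hbar L^2t$, and let $\epsilon\le1$ be a parameter with $\beta\le\epsilon^2$. Define
$$\rho=\epsilon/L,\qquad\delta=\hbar/\rho,\qquad k=-i\delta\partial_p,\qquad A=(1+ik)^{-1}.$$
Then $\delta Lt=\beta/\epsilon\le\epsilon$. The contraction $A$ is convolution in $p$ with $\delta^{-1}e^{-p/\delta}1_{p>0}$. We write $\|\cdot\|_\rho$ for the $L^2$ norm with measure $dx\,dp/\rho$. The Leibniz rule gives
$$A(b\nu)=bA\nu-\delta A(b_pA\nu),\qquad
\|A(b\nu)\|_\rho\le\big(\sup|b|+\delta\sup|b_p|\big)\|A\nu\|_\rho . \tag{9}$$
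Set
$$\mathcal M_1=\sup_s\|A\mu\|_\rho,\qquad\mathcal M_2=\sup_s\|A^2\mu\|_\rho .$$

These quantities are finite. For fixed $t$, all derivatives of $S$ of order at least two are bounded, and $|S_y|\ge c_t|x|$ for large $|x|$ and $y\in\operatorname{supp}f$. Repeated integration by parts in $y$ shows that $J\mu$ and $J(R\mu)$ are Schwartz functions. Also, $\mu(s,x,\cdot)$ is supported in an interval $I_x$ of bounded length, so one integration by parts gives $|A\mu|\le C_{t,\hbar,f,\delta}(1+|x|)^{-1}e^{-\operatorname{dist}(p,I_x)/\delta}$.

The next lemma compares the norm of a wave function with a phase-space norm.

**Lemma 2.** *Let $\nu=b\mu$ and $\sigma=(Xb)\mu$, with $b=1$ or $b=R$. At each time,*
$$\Big|\,\|J\nu\|^2-\tfrac32\|(1+|k|)^{-2}\nu\|_\rho^2\Big|\le C\epsilon\|A\nu\|_\rho^2+\rho\|A\nu\|_\rho\|A\sigma\|_\rho .$$

*Proof.* Let $h(k)=\operatorname{sgn}(k)(1+|k|)^{-3}$. We pair the second equation in (8) with $h(k)\nu$ and take real parts. This is legitimate because $A\nu$, $A\sigma$ and $A^2Q\nu$ lie in $L^2$, by (8) and (9).

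For the left side, put
$$\hat\nu(x,\eta)=\int e^{-i\eta p/\hbar}\nu\,dp,\qquad n(\eta)=(2\pi\hbar)^{-1}\int|\hat\nu(x,\eta)|^2dx .$$
Under this transform $k$ becomes $\eta/\rho$ and $Q$ becomes $\partial_x+\partial_\eta$. Thus $n$ is locally absolutely continuous, $n/(1+\eta^2)$ is integrable, and $n(0)=\|J\nu\|^2$. Integrating by parts across the jump of $h$ gives
$$\rho\operatorname{Re}\langle h\nu,Q\nu\rangle_\rho=\tfrac12\int h(\eta/\rho)\,n'(\eta)\,d\eta=-\|J\nu\|^2+\tfrac32\|(1+|k|)^{-2}\nu\|_\rho^2 .$$

For the right side, put $\phi=A\nu$. Since $(1+k^2)|h|\le1$, Eq. (9) and Lemma 1 give
$$|\langle h\nu,\sigma\rangle_\rho|\le\|\phi\|_\rho\|A\sigma\|_\rho,\qquad|\langle h\nu,v\nu\rangle_\rho|\le CL\|\phi\|_\rho^2 .$$
Let $F(k)=(1+k^2)\,k\,h(k)$, so that $0\le F\le1$. By (9),
$$\langle h\nu,\partial_p(u\nu)\rangle_\rho=\frac i\delta\big\langle F\phi,\ u\phi-\delta A(v\phi)\big\rangle_\rho .$$
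The real part has modulus at most $\big(\|[F(k),u]\|/2\delta+CL\big)\|\phi\|_\rho^2$.

Calderón's commutator theorem [18] states that $\|[\,|{-i\partial_p}|,u]\|\le C\sup|\partial_pu|$ on $L^2(\mathbb R)$. The function $F'$ has bounded variation and vanishes at infinity, so
$$F(k)=\text{const}+\tfrac12\int\big(|k-k_0|-|k_0|\big)\,dF'(k_0).$$
Each $|k-k_0|$ is conjugate to $|k|$ by multiplication with $e^{ik_0p/\delta}$, which commutes with $u$. Hence $\|[F(k),u]\|\le C\delta L$. Multiplying the three estimates by $\rho=\epsilon/L$ proves the lemma. ∎

The multiplier $(1+|k|)^{-2}$ lies between $\frac12|A|^2$ and $|A|^2$. Taking $b=1$ therefore gives
$$\mathcal M_2^2\le C\Psi^2+C\epsilon\,\mathcal M_1^2 . \tag{10}$$
For $b=R$, Eq. (9) and Lemma 1 give
$$\|A(R\mu)\|_\rho\le CL^2\mathcal M_1,\qquad\|A((XR)\mu)\|_\rho\le CL^3\mathcal M_1,\qquad\|A^2(R\mu)\|_\rho\le CL^2(\mathcal M_2+\epsilon\mathcal M_1).$$
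Consequently
$$\mathcal R\le CL^2\big(\mathcal M_2+\sqrt\epsilon\,\mathcal M_1\big). \tag{11}$$

The last lemma takes the place of uniform hyperbolicity.

**Lemma 3.** $\ \mathcal M_1^2\le\pi+C(\ln t)\,\mathcal M_1\mathcal M_2+C\beta\epsilon^{-2}\mathcal M_1^2$.

*Proof.* Put $M=A\mu$. The commutators $[\partial_p,D]=Q$ and $[\partial_p,Q]=-i/\hbar$ give
$$DM=A(D\mu+\delta QM),\qquad QM=A\big(Q\mu-i\delta M/\hbar\big).$$
Insert (8) and use $\delta\partial_pA^2=A-A^2$. The result is
$$DM=-\tfrac12A(u\mu)+A^2(u\mu)+\tfrac\delta2A^2(v\mu)-\tfrac{i\delta^2}\hbar A^2M .$$
Moving $u$ to the left with (9) yields
$$DM=-\tfrac12uM+uA^2\mu+E, \tag{12}$$
where
$$\|E\|_\rho\le C\big(\delta L+\delta^2L^2t+\delta^2/\hbar\big)\mathcal M_1\le C\beta\epsilon^{-2}\mathcal M_1/t .$$
At a kick, $\mu$ is translated in $p$ and multiplied by a phase depending on $x$. Both operations commute with $A$, so $|M|$ is continuous along trajectories.

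Fix a final time $s_1\le t$. Along each trajectory put $\omega(s)=\exp(-\int_s^{s_1}u)\le1$. By (12),
$$\frac d{ds}\big(\omega|M|^2\big)\le2u\omega\,|M|\,|A^2\mu|+2|M|\,|E| . \tag{13}$$
The quantity $1/u$ grows at unit rate in flights and does not increase at kicks. Therefore $\omega(s)\le[1+u(s)(s_1-s)]^{-1}$. With $\bar u=1+\sup g$, this gives
$$u\omega\le\frac{\bar u}{1+\bar u(s_1-s)} .$$
This bound is the same for all trajectories, and its time integral is at most $C\ln t$.

Initially $\mu=f(x-p)e^{ip^2/2\hbar}$. Completing the square and using the unitarity of free motion gives $n(\eta)\equiv1$, so $\|M\|_\rho^2=\pi$. Now integrate (13) over time and over trajectories, using preservation of area and the Cauchy–Schwarz inequality. ∎

*Proof of Theorem 1.* Choose $\epsilon=c_1(\ln t)^{-2}$ with $c_1$ small, and assume $\beta\le c_1\epsilon^2$. Lemma 3 gives $\mathcal M_1\le C(1+\mathcal M_2\ln t)$, so
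$$\sqrt\epsilon\,\mathcal M_1\le C\sqrt{c_1}\,(1+\mathcal M_2).$$
Since $\Psi\ge1$, Eq. (10) gives $\mathcal M_2\le C\Psi$, and (11) gives $\mathcal R\le CL^2\Psi$. The second inequality in (7) becomes $\Psi\le1+C\beta\Psi$, whence $\Psi\le2$. The first then gives $\|V_tf-U^tf\|\le C\beta$. The theorem follows by density, with $c=c_1^3$. ∎

*Proof of Theorem 2.* We test the error on a packet that lingers near the fixed point. Put $L=t^{2/m}$, $\beta=\hbar L^2t$ and $w=\sqrt{\hbar t}=\sqrt\beta/L$. Let $\alpha>0$ be small. The constants below do not depend on $\alpha$, $\beta$ or $t$.

Let $q_s^*$ be the trajectory with $q_0^*=q_t^*=\alpha/L$. It solves $q_{s+1}-2q_s+q_{s-1}=W'(q_s)$. The maximum principle gives $0\le q_s^*\le\alpha/L$, and summing the equation twice gives $|q_s^*-\alpha/L|\le C\alpha^{m+1}/L$. Thus
$$g(q_s^*)\le C\alpha^mt^{-2},\qquad|g'(q_s^*)|\le C\alpha^{m-1}Lt^{-2},\qquad g''(q_s^*)\asymp\alpha^{m-2}L^2t^{-2}. \tag{14}$$

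Pass to the frame $z=q-q_s^*$ moving with this trajectory, and drop the last kick. This multiplies $U^t$ and $V_t$ by the same unitary operators. The kick potential at time $s$, $0<s<t$, becomes $\frac12g(q_s^*)z^2+Z_s(z)$. The Taylor polynomial of $Z_s$ of degree four is
$$\tilde Z_s=\tfrac16g'(q_s^*)z^3+\tfrac1{24}g''(q_s^*)z^4 .$$
Put $\kappa=\alpha^{m-1}\sqrt\beta+\beta$. For all $z$ we have $|g'''(q_s^*+z)|\le CL^3t^{-2}(1+L|z|)^m$. With (14), this gives
$$|Z_s^{(j)}(z)|\le C\kappa\,\frac{\hbar}{tw^j}\,(1+|z|/w)^{m+5},\qquad j\le3. \tag{15}$$
The same bound holds for $Z_s-\tilde Z_s$, with $\beta^{3/2}$ in place of $\kappa$.

Consider first the quadratic problem $Z_s=0$. Let $U_0$ be its propagator and $K^0(x,y)$ the kernel of $U_0$. Let $\bar z_s$ be its classical path, $H$ the Hessian of its action in the interior points, and $G=H^{-1}$. The matrix $H$ is the discrete Dirichlet Laplacian plus the diagonal matrix $g(q_s^*)$. By (14),
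$$\det H\asymp t,\qquad0\le G_{ss'}\le t,\qquad G_{ss}\ge s(t-s)/2t .$$
Take $f(z)=w^{-1/2}\chi(z/w)$, with a fixed smooth normalized $\chi\ge0$ supported in $[-\frac12,\frac12]$. For $x,y\in\operatorname{supp}f$ the quadratic action lies in $[0,\hbar]$. Hence
$$|\langle f,U_0f\rangle|\ge c,\qquad\iint f(x)|K^0|f(y)\,dx\,dy\le C .$$

Let $f_s^+$ and $f_s^-$ be $f$ evolved by the quadratic dynamics, forward from time $0$ and backward from time $t$. The Heisenberg operators for $z$ have the form $az+b\hat p$ with $|a|\le C$ and $|b|\le Ct$. Thus $\|z^jf_s^\pm\|\le C_jw^j$, and (15) gives $\|Z_sf_s^\pm\|\le C\kappa\hbar/t$.

Expand $U^t$ in the factors $e^{iZ_s/\hbar}-1$. In terms with at least two such factors, retain the first and the last, and resum the unitary evolution between them. This gives
$$\langle f,U^tf\rangle=\langle f,U_0f\rangle+\frac i\hbar\sum_s\langle f_s^-,\tilde Z_sf_s^+\rangle+O(\kappa^2+\beta^{3/2}).$$
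The polynomial insertions are Gaussian integrals with mean $\bar z_s$ and covariance $i\hbar G$. So, to this accuracy, $U^t$ may be replaced by the kernel
$$K^0\Big[1+\frac i\hbar\sum_s\tilde Z_s(\bar z_s)-\frac12\sum_sG_{ss}\tilde Z_s''(\bar z_s)-\frac{i\hbar}8\sum_sG_{ss}^2\,g''(q_s^*)\Big]. \tag{16}$$

Next consider $V_t$, for $x,y\in\operatorname{supp}f$. The true path satisfies $z=\bar z-GZ'(z)$, and the maximum principle gives $|z_s|,|\bar z_s|\le w/2$. By (15), $|z_s-\bar z_s|\le C\kappa w$. The action therefore differs from the quadratic one by $\sum_sZ_s(\bar z_s)+O(\hbar\kappa^2)$. Moreover $\Lambda=\det(H+Z''(z))$, so
$$\ln(\Lambda/\det H)=\sum_sG_{ss}Z_s''(\bar z_s)+O(\kappa^2).$$
Hence $K_t$ equals (16) without its last term, up to a relative error $O(\kappa^2+\beta^{3/2})$. Subtracting and using (14),
$$|\langle f,(V_t-U^t)f\rangle|\ge c\,\alpha^{m-2}\beta-C\big(\alpha^{2m-2}\beta+\beta^{3/2}\big).$$
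Fix $\alpha$ small, and then take $\beta$ small. ∎

These results give a precise form, for this class of maps, to the area-$\hbar$ rule of [1,3]. By Lemma 1, the slope of the evolved curves changes by at most a bounded factor over a length $1/L$ along them and a width $1/(Lt)$ across them. The error bound $\beta$ is $\hbar$ divided by the area $1/(L^2t)$ of this cell. Theorem 2 shows that a cell of that area, next to the sticky point, does cause the breakdown. The distance between neighboring branches on the torus becomes exponentially small, and it never enters the estimates.

Finally, we state the limits of the result. The two sides of (4) differ by a power of $\ln(1/\hbar)$. On the torus, the upper bounds hold for every Bloch angle, while the lower bound is proved for the maximum in (5). Convexity excludes folds and smoothness excludes discontinuities, so the stadium, the kicked rotor and the baker's map are not covered. In particular, our exponent $1/3$ comes from a marginal orbit, whereas that of [6] comes from caustics.

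---

[1] S. Tomsovic and E. J. Heller, Comment on "Ehrenfest times for classically chaotic systems", arXiv (2002); Phys. Rev. E **68**, 038201 (2003).

[2] P. G. Silvestrov and C. W. J. Beenakker, Phys. Rev. E **65**, 035208(R) (2002).

[3] M. V. Berry, N. L. Balazs, M. Tabor and A. Voros, Ann. Phys. **122**, 26 (1979).

[4] M. Combescure and D. Robert, Asymptot. Anal. **14**, 377 (1997).

[5] S. Tomsovic and E. J. Heller, Phys. Rev. E **47**, 282 (1993).

[6] M. A. Sepúlveda, S. Tomsovic and E. J. Heller, Phys. Rev. Lett. **69**, 402 (1992).

[7] P. W. O'Connor, S. Tomsovic and E. J. Heller, J. Stat. Phys. **68**, 131 (1992).

[8] F.-M. Dittes, E. Doron and U. Smilansky, Phys. Rev. E **49**, R963 (1994).

[9] G. Tanner, *How chaotic is the stadium billiard? A semiclassical analysis*, arXiv:chao-dyn/9610013.

[10] F. Faure, Ann. Inst. Fourier **57**, 2525 (2007).

[11] J. Moy, *A long time Gutzwiller trace formula for perturbations of Schrödinger operators near Anosov energy levels*, arXiv:2610.09046.

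[12] R. Schubert, *Semiclassical wave propagation for large times*, arXiv:0705.0134.

[13] F. Faure and M. Tsujii, Astérisque **375** (2015); arXiv:1206.0282.

[14] M. Blank, G. Keller and C. Liverani, Nonlinearity **15**, 1905 (2002).

[15] R. Artuso and A. Prampolini, Phys. Lett. A **246**, 407 (1998).

[16] C. Liverani and M. Martens, *Convergence to equilibrium for intermittent symplectic maps*, arXiv:math/0503022.

[17] A. Bouzouina and S. De Bièvre, Commun. Math. Phys. **178**, 83 (1996).

[18] A. P. Calderón, Proc. Natl. Acad. Sci. USA **53**, 1092 (1965).
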